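\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem*{introthm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{numprop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\renewcommand{\thelem}{\Alph{lem}}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[]{Self-similar countable orders via a Cantor function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ervin and Gu that the countable linear orders containing two disjoint convex copies of themselves are exactly the non-negligible intervals of shuffles. The two copies determine a Cantor function on the order, and its fibers are the orders being shuffled. We also derive from a single criterion their classification of the countable left-absorbing orders, of the orders that these absorb, and of the countable orders with two endpoints that are isomorphic to their squares.
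\end{abstract}

\maketitle

\section{Introduction}

A linear order $X$ is \emph{self-similar} if it has two disjoint intervals that are each isomorphic to $X$. It \emph{absorbs} an order $A$ if the lexicographic product $AX$ is isomorphic to $X$, and it is \emph{left-absorbing} if it absorbs some order with more than one point. Every left-absorbing order is self-similar. By a theorem of Morel \cite{Morel}, left absorption is the only reason that a right factor can fail to cancel in an isomorphism between products. Ervin and Gu \cite{EG} determined the countable orders with each of these two properties, and our aim is to give simpler proofs of their results.

The answer involves shuffles. Color $\Q$ with countably many colors $k$ so that each color is dense, and substitute a countable order $I_k$ for every point of color $k$. The result is the \emph{shuffle} $\Q[I_k]$. An interval of the shuffle is \emph{non-negligible} if it meets at least two of the substituted orders.

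\begin{introthm}[Ervin and Gu]
Up to isomorphism, the countable self-similar linear orders are precisely the non-negligible intervals of shuffles.
\end{introthm}

The proof in \cite{EG} identifies two points of $X$ when no convex copy of $X$ lies in the interval they span. One checks that this is a condensation, that its classes contain no copy of $X$, and that the quotient is dense. The classes are then tracked through self-embeddings of $X$, in four cases according to the endpoints of the quotient.

We use instead a single real-valued function. Iterating two disjoint self-embeddings produces $2^n$ copies of $X$ at stage $n$. Let $c(x)$ be the limiting proportion of these copies that lie to the left of $x$. Then $c$ satisfies the functional equations of the Cantor function, and these equations say that each fiber over $(0,1)$ recurs densely. So these fibers form a shuffle, which contains one of the copies from stage $2$. The argument has no case division, and it never has to decide which intervals contain a copy of $X$.

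The classification of the left-absorbing orders (Theorem \ref{thm2}) is stated in terms of a canonical decomposition of $X$, so for that result we keep the condensation of \cite{EG}. The saving comes from applying it to $AX$ and observing that the required density of the classes is then automatic. To decide whether $AX \cong X$ it is enough to look at what the product places at each cut of $A$. This one test replaces the case-by-case construction of isomorphisms in \cite{EG}, and with it the analysis of $A$ by its finite condensation.

The idea of iterating self-embeddings is not new. The closest precedent for our proof of the theorem above is Ervin's result \cite{Ervin} that $AX \cong X$ if and only if $X$ is a replacement of $A^{\omega}$ that is constant on tail-equivalence classes. There the copies of $X$ cover $X$. Here they need not, and the function $c$ takes care of the uncovered points by merging them into its fibers over the dyadic rationals. Srivastava and Mittal \cite{SM} iterate convex embeddings along trees to prove a Cantor--Schr\"oder--Bernstein theorem for countable shuffles, and the condensation of \cite{EG} is used again by D\'iaz Ramos, Ervin, and Shelah \cite{DES}. Our proofs depend on none of these papers. The only outside result we need is the back-and-forth theorem of Cantor and Skolem.

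\section{Preliminaries}

Orders are linear. The orders called $X$, $Y$, $A$, and $I_k$ are nonempty, while $L$ and $R$ may be empty. An \emph{interval} is a convex subset, and a \emph{copy} of $X$ always means an interval isomorphic to $X$. For sets or points $I$ and $J$, the notation $I<J$ means that all of $I$ precedes all of $J$. A \emph{cut} of $A$ is a pair $(A_0,A_1)$ with $A_0<A_1$ and $A_0\cup A_1=A$. It is \emph{proper} if both sides are nonempty. \emph{Successor} and \emph{predecessor} mean immediate successor and immediate predecessor.

The \emph{replacement} $A(I_a)$ is obtained by substituting $I_a$ for each $a\in A$. The product $AX$ is the replacement in which every $I_a$ is $X$. When a shuffle $\Q[I_k]$ is viewed as a replacement $\Q(I_q)$, we call the intervals $I_q$ its \emph{pieces}. All shuffles in this paper are countable.

Skolem's extension of Cantor's theorem \cite[Theorems 7.11 and 7.13]{Rosenstein} says the following. If two countable dense orders without endpoints are colored with the same countable set of colors, and every color is dense in both, then there is a color-preserving isomorphism between them. Taking order types as colors, we obtain the form that we will use.

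\begin{itemize}
\item[($*$)] Let a countable order $Y$ be partitioned into nonempty intervals, with no first or last one, each isomorphic to some $I_k$. Suppose that between any two of them there is, for every $k$, one isomorphic to $I_k$. Then $Y\cong\Q[I_k]$, by an isomorphism that takes these intervals to the pieces.
\end{itemize}

\section{Examples}

\subsection{Shuffles and their intervals}

We start with the easy half of the theorem.

\begin{prop}
A non-negligible interval $I$ of a shuffle $S$ contains a copy of $S$ and is self-similar.
\end{prop}

\begin{proof}
Suppose $I$ meets the pieces $I_p$ and $I_q$, and let $p<r<q$. The parts of $S$ over $(p,r)$ and over $(r,q)$ are disjoint subintervals of $I$. By ($*$) each is a copy of $S$, so each contains a copy of $I$.
\end{proof}

For instance, suppose that $L$ is a final segment of some $I_k$ and $R$ is an initial segment of some $I_k$. Then $L+\Q[I_k]+R$ is isomorphic to a non-negligible interval of $\Q[I_k]$. To see this, choose $p<q$ such that $I_p$ ends with $L$ and $I_q$ begins with $R$, and adjoin these two segments to the part over $(p,q)$.

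\subsection{Specific examples}

The model for the proof of Theorem \ref{thm1} is $X=\Q\cap[0,1]$, with the self-embeddings $x\mapsto x/3$ and $x\mapsto(2+x)/3$. Restrict the classical Cantor function to $X$. Its fiber over $t\in(0,1)$ has type $1+\Q+1$ if $t$ is a dyadic rational, is a point if $t$ is any other rational, and is empty if $t$ is irrational. These fibers form the shuffle $\Q[1,\,1+\Q+1]$. Some of the pieces are copies of $X$, and this does no harm.

The model for the proof of Theorem \ref{thm2} is the following pair of orders from \cite{EG}, where $\N^*$ is the reverse of $\N$. Two adjacent copies of $\N+\Q\Z+\N^*$ meet in $\N^*+\N\cong\Z$. This is a piece of the shuffle $\Q\Z$, and the order absorbs $2$. Two adjacent copies of $\Z+\Q\Z+\Z$ meet in $\Z+\Z$. This is not a piece, and the order does not absorb $2$.

\section{Characterizing self-similarity and left absorption}

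\begin{thm}\label{thm1}
A countable linear order $X$ is self-similar if and only if it is isomorphic to a non-negligible interval of some shuffle $\Q[I_k]$.
\end{thm}

\begin{proof}
The proposition gives one direction. For the other, let $f_0$ and $f_1$ be isomorphisms of $X$ onto intervals $X_0<X_1$ of $X$. The images of $X$ under the $2^n$ compositions of length $n$ of these maps are pairwise disjoint intervals, which we call the copies of \emph{stage} $n$. Let $c_n(x)$ be the proportion of them that lie entirely to the left of $x$. Each copy of stage $n$ contains two of stage $n+1$, so $c_n(x)\le c_{n+1}(x)\le 1$. Hence
\[
c(x)=\lim_{n\to\infty}c_n(x)
\]
defines a nondecreasing function $c:X\to[0,1]$. The copies of stage $n+1$ are the images of those of stage $n$ under $f_0$ and under $f_1$, so half lie in $X_0$ and half in $X_1$. Counting gives $c_{n+1}(f_i(x))=(i+c_n(x))/2$, and in the limit
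\begin{equation}\label{eq}
c(f_i(x))=\frac{i+c(x)}{2}\quad (i=0,1),\qquad
c(y)\in\{0,\tfrac12,1\}\quad\text{for } y\notin X_0\cup X_1.
\end{equation}

Consider the fibers $F_t=c^{-1}(t)$, which are intervals of $X$. Let $0<t<1$. By \eqref{eq}, a point at which $c$ takes the value $(i+t)/2$ must belong to $X_i$, and so $f_i$ maps $F_t$ onto $F_{(i+t)/2}$. By induction,
\[
F_{(j+t)/2^n}\cong F_t\qquad\text{for all } n \text{ and all integers } 0\le j<2^n.
\]
Thus every fiber over $(0,1)$ recurs, up to isomorphism, over a dense subset of $(0,1)$.

Let $S=\{x\in X:0<c(x)<1\}$ and $g=f_0\circ f_1$. Since $c(g(x))=(1+c(x))/4$, the copy $g[X]$ lies in $S$. In particular $S$ is nonempty, so by ($*$) it is a shuffle whose pieces are the nonempty fibers over $(0,1)$. As $c$ is not constant on $X$, the formula for $c\circ g$ shows that it is not constant on $g[X]$. So $g[X]$ is a non-negligible interval of $S$.
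\end{proof}

We now take up absorption. Following \cite{EG}, call a collection $\{I_k\}$ \emph{minimal} if no $I_k$ contains a copy of $\Q[I_k]$. The shuffle found above need not come from a minimal collection. To get one that does, we use the condensation of \cite{EG}, in a form that applies to every order at once.

For the next three lemmas, fix a countable self-similar order $X$. By iteration, any copy of $X$ contains arbitrarily many disjoint copies of $X$. An interval of an order $Y$ is \emph{small} if it contains no copy of $X$, and a maximal small interval is a \emph{block} of $Y$. A block is \emph{interior} if there are blocks on both sides of it.

\begin{lem}\label{blocks}
Let $Y$ be any order.
\begin{itemize}
\item[1.] Each point of $Y$ lies in a largest small interval. Hence the blocks partition $Y$.
\item[2.] The blocks of an interval $J\subseteq Y$ are the nonempty intersections of $J$ with blocks of $Y$. Hence an interior block of $J$ is an interior block of $Y$.
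\item[3.] Strictly between any two blocks of $Y$ there is a copy of $X$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $B$ be the union of the small intervals containing $y$, one of which is $\{y\}$. If $B$ is not small, it contains copies $J_1<J_2<J_3<J_4$ of $X$. Either $y<J_3$ or $J_2<y$, and by symmetry we assume the former. Some small interval contains both $y$ and a point of $J_4$. It then contains $J_3$, a contradiction.

(2) If $B$ is the block of $y\in J$, then $B\cap J$ is the largest small subinterval of $J$ containing $y$. If $B\not\subseteq J$, then $B\cap J$ is an initial or final segment of $J$, so it is not an interior block of $J$.

(3) The interval spanned by blocks $B<B'$ is not small, so it contains copies $J_1<J_2<J_3$ of $X$. Since $J_1\not\subseteq B$ and $J_3\not\subseteq B'$, we have $B<J_2<B'$.
\end{proof}

Write $L(Y)$ and $R(Y)$ for the first and last blocks of $Y$, taking them to be empty when no such block exists. The order $X$ is not small, so it has at least two blocks, and by Lemma \ref{blocks}(3) it has interior blocks. Let $\{I_k\}$ list their order types, and put $L=L(X)$ and $R=R(X)$. Call an order \emph{admissible} if it is empty or isomorphic to some $I_k$.

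\begin{lem}\label{recognize}
The collection $\{I_k\}$ is minimal, and $X\cong L+\Q[I_k]+R$. A countable order $Y$ containing a copy of $X$ is isomorphic to $X$ if and only if $L(Y)\cong L$, $R(Y)\cong R$, and all interior blocks of $Y$ are admissible.
\end{lem}

\begin{proof}
The conditions on $Y$ are necessary, since isomorphisms preserve blocks. Suppose they hold. As $Y$ is not small, it has at least two blocks. Between any two lies a copy of $X$ by Lemma \ref{blocks}(3), and hence an interior block of each type $I_k$ by Lemma \ref{blocks}(2). So ($*$) applies to the union of the interior blocks, and $Y\cong L+\Q[I_k]+R$. This holds in particular for $X$ itself, whence $Y\cong X$. Finally, $\Q[I_k]$ contains a copy of $X$ by Lemma \ref{blocks}(3), whereas no $I_k$ does. This gives minimality.
\end{proof}

\begin{lem}\label{criterion}
The order $X$ absorbs a countable order $A$ if and only if all of the following hold.
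\begin{itemize}
\item[a.] If $L\neq\emptyset$ then $A$ has a left endpoint, and if $R\neq\emptyset$ then $A$ has a right endpoint.
\item[b.] If $L$ is not admissible, every non-minimal point of $A$ has a predecessor.
\item[c.] If $R$ is not admissible, every non-maximal point of $A$ has a successor.
\item[d.] If $R+L$ is not admissible, no point of $A$ has a successor.
\end{itemize}
\end{lem}

\begin{proof}
Let $X_a$ be the copy of $X$ that replaces $a$ in $AX$, and put $L_a=L(X_a)$ and $R_a=R(X_a)$. Define the \emph{seam} at a cut $(A_0,A_1)$ of $A$ to be the interval $R_{\max A_0}\cup L_{\min A_1}$, where a term is omitted if the maximum or minimum does not exist. The nonempty seams and the interior blocks of the $X_a$ partition $AX$.

These sets are the blocks of $AX$. Indeed, the interior blocks of the $X_a$ are interior blocks of $AX$ by Lemma \ref{blocks}(2). A nonempty seam lies in a single block, because each of its two terms is small and there is nothing between them (Lemma \ref{blocks}(3)). And two different seams lie in different blocks, because they are separated by the interior blocks of $X_a$, for any $a$ between the two cuts.

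The seam at a proper cut has blocks on both sides. So $L(AX)$ and $R(AX)$ are the seams at the two improper cuts, and they are isomorphic to $L$ and $R$ exactly when (a) holds. The seam at a proper cut $(A_0,A_1)$ has type
\[
\begin{array}{ll}
L & \text{if only $\min A_1$ exists,}\\
R & \text{if only $\max A_0$ exists,}\\
R+L & \text{if both exist,}\\
\emptyset & \text{if neither exists.}
\end{array}
\]
Conditions (b), (c), and (d) therefore say that the seams at all proper cuts are admissible. Now apply Lemma \ref{recognize} to $Y=AX$.
\end{proof}

The classification can now be read off. The cases are numbered as in \cite[Theorem 2]{EG}, and admissibility refers to the collection $\{I_k\}$ in the statement. Only countable $A$ need be considered, since a countable order absorbs no others.

\begin{thm}\label{thm2}
A countable linear order $X$ is left-absorbing if and only if $X\cong L+\Q[I_k]+R$, where $\{I_k\}$ is minimal and $L$ and $R$ fall under one of the eight mutually exclusive cases below. In each case, $X$ absorbs exactly the countable orders $A$ that satisfy the condition on the right.

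\medskip
\begin{center}
\begin{tabular}{lp{5cm}p{5.8cm}}
1. & $L=R=\emptyset$ & no condition\\
2. & $L\neq\emptyset$ is admissible, $R=\emptyset$ & $A$ has a left endpoint\\
3. & $R\neq\emptyset$ is admissible, $L=\emptyset$ & $A$ has a right endpoint\\[6pt]
\hline
& $L,R\neq\emptyset$, and the admissible orders among $L$, $R$, $R+L$ are: & $A$ has both endpoints, and:\\
\hline
4. & $L$ and $R$ & $A\cong1$ or $A\cong1+\Q+1$\\
5. & $R+L$ & non-maximal points have successors, non-minimal points have predecessors\\
6. & $L$ and $R+L$ & non-maximal points have successors\\
7. & $R$ and $R+L$ & non-minimal points have predecessors\\
8. & all three & no further condition
\end{tabular}
\end{center}
\end{thm}

\begin{proof}
Suppose $X$ absorbs an order $A$ with points $a<b$. Then $X$ is self-similar, and we take the representation given by Lemma \ref{recognize}. If $R+L$ is not admissible, then by Lemma \ref{criterion}(d) the point $a$ has no successor and $b$ has no predecessor, so $L$ and $R$ are admissible by (b) and (c). Thus
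\begin{equation}\label{either}
\text{$R+L$ is admissible, or $L$ and $R$ are both admissible.}
\end{equation}
Cases 1--8 list the ways in which \eqref{either} can hold.

Conversely, let $X=L+\Q[I_k]+R$, where $\{I_k\}$ is minimal and \eqref{either} holds. Up to isomorphism, $L$ is a final segment of some $I_k$ and $R$ is an initial segment of some $I_k$. By Section 3.1, $X$ is self-similar, and each of $X$ and $\Q[I_k]$ contains a copy of the other. So by minimality $L$, $R$, and the pieces $I_q$ are small. An interval meeting two of these sets contains a copy of $\Q[I_k]$ by the proposition, and so is not small. Hence the nonempty ones are the blocks of $X$, and Lemma \ref{criterion} applies to this representation.

In each case, conditions (a)--(d) are the stated conditions on $A$. In case 4 we use Cantor's theorem, by which a countable order with both endpoints and no successors is $1$ or $1+\Q+1$. In particular $X$ is left-absorbing: it absorbs $1+\Q+1$ in case 4, and $2$ in every other case.
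\end{proof}

Taking $A=X$ recovers \cite[Corollary 3]{EG}.

\begin{cor}
Let $X$ be a countable order with both endpoints and more than one point. Then $X^2\cong X$ if and only if either $X\cong1+\Q+1$, or $X$ falls under one of cases 5--8 and satisfies the following. In cases 5 and 6, every point of every $I_k$ has a successor in $I_k$. In cases 5 and 7, every point of every $I_k$ has a predecessor in $I_k$.
\end{cor}

\begin{proof}
If $X^2\cong X$, then $X$ is left-absorbing, and its endpoints force $L,R\neq\emptyset$. In case 4, $X$ absorbs itself only if $X\cong1+\Q+1$, and this order does fall under case 4. In cases 5--8, the blocks are densely ordered, so a point and its successor always share a block. Also, $R$ and $L$ are complementary segments of some $I_k$. Hence every non-maximal point of $X$ has a successor if and only if every point of every $I_k$ has a successor in $I_k$. Predecessors are symmetric, and Theorem \ref{thm2} finishes the proof.
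\end{proof}

\section{Open problems}

Ervin and Gu ask what can be said about uncountable self-similar orders. In the proof of Theorem \ref{thm1}, countability enters only through ($*$). Omitting that step leaves a representation over the real unit interval that is valid in every cardinality.

\begin{numprop}\label{general}
An order $X$ of any cardinality is self-similar if and only if there are orders $F_t$ for $0<t<1$, possibly empty, such that $F_t\cong F_{t/2}\cong F_{(1+t)/2}$ for all $t$, and $X$ is isomorphic to an interval of the replacement $(0,1)(F_t)$ that meets at least two of the $F_t$.
\end{numprop}

\begin{proof}
The forward direction is contained in the proof of Theorem \ref{thm1}. For the converse, the part of the replacement over any dyadic interval $(j/2^n,(j+1)/2^n)$ is a copy of the whole replacement. An interval meeting two of the $F_t$ contains two disjoint parts of this kind, and so two disjoint copies of itself.
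\end{proof}

This is a representation and not a classification, since different families $(F_t)$ can give isomorphic orders. Lemma \ref{blocks} also holds in every cardinality, but our proof of Lemma \ref{recognize} needs ($*$).

\medskip
\noindent\underline{Problem}. For which uncountable self-similar orders $X$ is absorption of a countable order $A$ still decided by conditions (a)--(d) of Lemma \ref{criterion}?

\end{document}
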